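# Highways and byways in the corner growth model: A queueing approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammersley and Welsh (1965) called an edge a highway if it carries infinitely many geodesics from the origin, and asked how fast the number of highways crossing a circle of radius $r$ grows. We answer this question for the exponential corner growth model. The number of highways, divided by $r^{1/3}$, converges almost surely and in $L^1$ to a positive constant. We also obtain the exact asymptotics of the probability that a given distant vertex lies on a highway. Both limits are explicit up to a single factor, which we express through the Airy$_2$ process. The proofs use the queueing description of the Busemann process to compute the rate at which an infinite geodesic changes its route as its direction varies.

## 1. Introduction

In the paper that introduced first-passage percolation, Hammersley and Welsh [14] viewed the geodesics from the origin as a system of roads. An edge is a *highway* if it is used by the geodesics to infinitely many destinations, and a *byway* otherwise. They asked whether the number of highways crossing the circle of radius $r$ tends to infinity, and at what rate. Geodesics of length $r$ are expected to coalesce on the transversal scale $r^{2/3}$, so the predicted order is $r^{1/3}$. For planar first-passage percolation, Ahlberg, Hanson and Hoffman [1] showed that the growth is sublinear.

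We study the question for the corner growth model, that is, directed last-passage percolation with exponential weights. Here the number of highways diverges, by the work of Ferrari and Pimentel [13], and Coupier [8] proved that its mean is sublinear. Coupier and Heinrich [9] found that the vertex $(1,1)$ lies on a highway with probability $6-8\log 2$. The coalescence estimates of Basu, Hoffman and Sly [4] and of Balázs, Basu and Bhattacharjee [2] yield the order $r^{1/3}$, up to constant factors, in sectors away from the axes. McKeown [16] studied highways in a solvable directed first-passage model. To our knowledge, convergence after division by $r^{1/3}$ has not been proved before, even for the mean. We prove it almost surely and in mean, counting highways in all directions.

Let $\{\omega_v:v\in\mathbb Z^2\}$ be i.i.d. exponential random variables with mean one. For $u\le v$, let $T(u,v)$ be the maximal total weight of an up-right path from $u$ to $v$, endpoints included. The maximizing path is almost surely unique and is called the geodesic. A *ray* is a semi-infinite up-right path all of whose finite segments are geodesics. By König's lemma, the highways are exactly the edges of the rays from the origin.

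For $0<\rho<1$, put $\xi(\rho):=((1-\rho)^2,\rho^2)$. A sequence $v_n\to\infty$ has *direction* $\rho$ if $v_n/|v_n|\to\xi(\rho)/|\xi(\rho)|$. Ferrari and Pimentel [13] and Coupier [7] established the following.

**Theorem 1.1.**

(i) *For each $\rho\in(0,1)$, almost surely every $u\in\mathbb Z^2$ is the starting point of exactly one ray $\gamma_u^\rho$ with direction $\rho$.*

(ii) *Almost surely, no $\rho\in(0,1)$ is the direction of three distinct rays from the origin.*

Our results involve one constant, which we now define. Let $\mathcal A$ be the Airy$_2$ process, and let $W_1,W_2$ be two-sided Brownian motions of variance $2$, all three independent. Put $V:=W_2-W_1$. For $M\ge1$ and $x\in[-M,M]$, let
$$F(x):=\mathcal A(x)-x^2-W_1(x),\qquad G_M(x):=\max_{x\le y\le M}\bigl(V(M)-V(y)\bigr).$$
With all maxima taken over $[-M,M]$, set
$$\kappa:=\lim_{M\to\infty}\mathbb E\bigl[\max(F+G_M)-\max F\,;\ \arg\max(F+G_M)\ne\arg\max F\bigr].\tag{1.1}$$

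Our first result concerns a single vertex.

**Theorem 1.2.** *The limit (1.1) exists and $0<\kappa<\infty$. If $x,y\to\infty$ with $x/y$ bounded away from $0$ and $\infty$, then*
$$\mathbb P\bigl((x,y)\text{ lies on a highway}\bigr)\sim\frac{\kappa\,(x+y)}{2\,\bigl[xy(\sqrt x+\sqrt y)\bigr]^{2/3}}.$$

Call $D\subseteq[0,\infty)^2$ *decreasing* if $0\le u\le v$ and $v\in D$ imply $u\in D$. Let $H(D)$ be the number of highway edges leading from $D$ to its complement, and let $N_D(\rho):=\sup\{N:N\xi(\rho)\in D\}$.

**Theorem 1.3.** *Let $D$ be a compact decreasing set with nonempty interior. As $r\to\infty$,*
$$\frac{H(rD)}{r^{1/3}}\longrightarrow\kappa\int_0^1\Bigl(\frac{N_D(\rho)}{\rho(1-\rho)}\Bigr)^{1/3}d\rho\qquad\text{almost surely and in }L^1 .$$

Part (i) of the next corollary answers the question of Hammersley and Welsh for this model. Part (ii) counts the lineages that leave the growing cluster $\mathcal C_t:=\{v\ge0:T(0,v)\le t\}$ and survive forever.

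**Corollary 1.3.1.**

(i) *The number $f_r$ of highway edges leaving the disc of radius $r$ satisfies*
$$r^{-1/3}f_r\to\kappa\int_0^1\frac{d\rho}{(\rho(1-\rho))^{1/3}\,(\rho^4+(1-\rho)^4)^{1/6}}\qquad\text{almost surely and in }L^1.$$

(ii) *Almost surely, $t^{-1/3}H(\mathcal C_t)\to\kappa\,\Gamma(2/3)^2/\Gamma(4/3)$.*

A scaling limit for geodesics does not by itself give these results, since distinct highways at distance $o(r^{2/3})$ would merge in the limit. We therefore count, on the lattice, the changes of route of $\gamma_0^\rho$ as $\rho$ varies. Their intensity depends only on the joint law of two Busemann functions, which Fan and Seppäläinen [12] described by an M/M/1 queue. This description has been used to study the jumps of the Busemann process by Janjigian, Rassoul-Agha and Seppäläinen [15] and, in the continuum, by Busani, Seppäläinen and Sorensen [5]. Our task is to count those jumps that move the ray before a given distant level.

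Section 2 collects estimates that are uniform up to the horizontal axis. Sections 3 and 4 prove the two theorems. We do not have a closed form for $\kappa$. The proofs use exact solvability and do not settle the question for undirected first-passage percolation.

## 2. The Busemann process and its queueing representation

### 2.1. Busemann functions

*Row* $m$ is the set $\mathbb Z\times\{m\}$. A path *enters row $m$ at column $k$* if it uses the edge from $(k,m-1)$ to $(k,m)$. We write $\mathrm{Exp}(\lambda)$ for the exponential law of rate $\lambda$, and $\gamma^\rho:=\gamma^\rho_0$.

Two geodesics that meet twice agree in between. We use the following consequences freely. Rays with the same root are totally ordered and never meet after separating. Rays with the same fixed direction and with roots in the same row are ordered as their roots are. A geodesic whose endpoints lie between two ordered rays stays between them.

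The next theorem collects results from Fan and Seppäläinen [12], Sections 2 and 3, reflected through the origin. Its last assertion is Burke's theorem.

**Theorem 2.1.**

(i) *Fix $\rho$. Almost surely, for every sequence $v_n$ with direction $\rho$, the geodesics from $u$ to $v_n$ converge to $\gamma^\rho_u$, and*
$$B^\rho(u,v):=\lim_n\bigl(T(u,v_n)-T(v,v_n)\bigr)$$
*exists and does not depend on the sequence. For $u\le v$ we have $B^\rho(u,v)\ge T(u,v)-\omega_v$, with equality if $v\in\gamma_u^\rho$.*

(ii) *The nearest-neighbour increments of $B^\rho$ are i.i.d. $\mathrm{Exp}(1-\rho)$ along a row and i.i.d. $\mathrm{Exp}(\rho)$ along a column.*

(iii) *Let $\rho_1<\rho_2$, $h:=\rho_2-\rho_1$ and $a<b$. The variables*
$$I_k:=B^{\rho_1}((k-1,m),(k,m)),\qquad I_k':=B^{\rho_2}((k-1,m),(k,m)),\qquad a<k\le b,$$
*can be realized as follows. Take independent $I_k\sim\mathrm{Exp}(1-\rho_1)$, $A_k\sim\mathrm{Exp}(1-\rho_2)$ and $J_b\sim\mathrm{Exp}(h)$, and for $k=b,\dots,a+1$ set*
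$$I_k'=I_k+(A_k-J_k)^+,\qquad J_{k-1}=I_k+(J_k-A_k)^+,\qquad R_k=A_k\wedge J_k.\tag{2.1}$$
*Moreover, the variables $I_k'\sim\mathrm{Exp}(1-\rho_2)$, $R_k\sim\mathrm{Exp}(1-\rho_1)$ and $J_a\sim\mathrm{Exp}(h)$ are independent.*

Fix $m\ge1$. For integers $0\le x\le k$, put
$$T_k^x:=T((x,0),(k,m-1)),\qquad S^\rho_k:=B^\rho((0,m),(k,m)).$$
Let $Z_m^x(\rho)$ be the column at which $\gamma^\rho_{(x,0)}$ enters row $m$. It is nonincreasing in $\rho$. We omit the superscript $x$ when $x=0$.

The $T^x_k$ depend on the weights below row $m$, and the $S_k^\rho$ on the remaining weights, so the two families are independent. By Theorem 2.1(i),
$$B^\rho((x,0),(0,m))=\max_{k\ge x}\,(T_k^x-S_k^\rho),\tag{2.2}$$
and the almost surely unique maximizer is $Z^x_m(\rho)$.

The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on an upper bound $\theta<1$ for the directions considered. In particular, they are uniform as $\rho\downarrow0$. The relevant scales are
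$$z=z(m,\rho):=\frac{m(1-\rho)^2}{\rho^2},\qquad \sigma=\sigma(m,\rho):=\frac{m^{1/3}}{\rho(1-\rho)^{1/3}},\qquad w=w(m,\rho):=2(1-\rho)^2\sigma^2 .$$
They satisfy
$$\sigma\ge1,\qquad \sigma\asymp m^{1/3}/\rho,\qquad w\asymp\sigma^2,\qquad z\asymp m^{1/3}w,\qquad \partial z/\partial\rho=-\sigma w.\tag{2.3}$$
Changing $\rho$ by at most $c\rho$ changes $\sigma$ and $w$ by bounded factors. For $M\ge1$, define the window
$$\Lambda_M:=\{k\in\mathbb Z: k\ge 0,\ \lfloor z-Mw\rfloor\le k\le\lceil z+Mw\rceil\}.$$

### 2.2. Two nearby directions

In the setting of Theorem 2.1(iii), put $Y_b:=0$ and
$$Y_k:=\max_{k<l\le b}\Bigl(\sum_{i=l}^bA_i-\sum_{i=l+1}^bI_i\Bigr),\qquad a\le k<b.\tag{2.4}$$
From (2.1) we have $J_{k-1}-J_k=I_k'-A_k$. Downward induction on $k$ then gives
$$\sum_{i=k+1}^b(I_i'-I_i)=(Y_k-J_b)^+.\tag{2.5}$$

The next lemma refines a disagreement estimate of Balázs, Busani and Seppäläinen [3] by including an additional event.

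**Lemma 2.2.** *Let $E$ be an event determined by the weights below row $m$ together with just one of the two sequences $(I_k)_{a<k\le b}$ and $(I'_k)_{a<k\le b}$. Then*
$$\mathbb P\bigl(E,\ I_k\ne I'_k\text{ for some }a<k\le b\bigr)\le Ch\sqrt{b-a}\;\mathbb P(E)^{1/2}.$$

*Proof.* We may assume $h\sqrt{b-a}\le1$. By (2.5), the sequences differ exactly when $J_b<Y_a$. The random walk in (2.4) has drift at most $Ch$ and steps of bounded variance, so Doob's inequality gives $\|Y_a\|_2\le C\sqrt{b-a}$. If $E$ involves $(I_k)$, then $J_b$ is independent of $(\mathbf 1_E,Y_a)$. The probability is therefore at most $h\,\mathbb E[Y_a;E]$, and the Cauchy–Schwarz inequality applies.

Suppose instead that $E$ involves $(I_k')$. If $k$ is the smallest index at which the sequences differ, then $I_k'-J_{k-1}=A_k-J_k>0$, and $R_i=A_i$ for $a<i<k$. Hence
$$J_a<\max_{a<l\le b}\Bigl(\sum_{a<i\le l}I_i'-\sum_{a<i<l}R_i\Bigr).$$
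By the last assertion of Theorem 2.1(iii), the same argument applies with $J_a$ in place of $J_b$. $\square$

### 2.3. Fluctuations and change of root

We need a fluctuation bound that is uniform as $\rho\downarrow0$. We obtain it by the generating function method of Emrah, Janjigian and Seppäläinen [11].

**Lemma 2.3.** *For all $m\ge1$ and $M\ge0$, $\ \mathbb P(|Z_m(\rho)-z|>Mw)\le Ce^{-cM}$.*

*Proof.* Fix an integer $k\ge0$. Let $\eta_i$ be i.i.d. $\mathrm{Exp}(1)$ variables, independent of $(T_j)$. For $\alpha,\beta\in(0,1)$, put
$$\Phi^-(\alpha):=\max_{0\le j\le k}\Bigl(T_j+\frac1\alpha\sum_{j<i\le k}\eta_i\Bigr),\qquad \Phi^+(\beta):=\sup_{j\ge k}\Bigl(T_j-\frac1\beta\sum_{k<i\le j}\eta_i\Bigr),$$
and $\Phi(\alpha,\beta):=\Phi^-(\alpha)\vee\Phi^+(\beta)$.

By (2.2) and Theorem 2.1(ii), $\Phi(\beta,\beta)-\beta^{-1}\sum_{i=1}^k\eta_i$ is distributed as a sum of $m$ independent $\mathrm{Exp}(1-\beta)$ variables. Changing the rate of the first $k$ increments from $\alpha$ to $\beta$ therefore gives
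$$\mathbb E\,e^{(\alpha-\beta)\Phi(\alpha,\beta)}=\Bigl(\frac\alpha\beta\Bigr)^k\Bigl(\frac{1-\beta}{1-\alpha}\Bigr)^m=e^{\psi(\alpha)-\psi(\beta)},$$
where $\psi(x):=k\log x-m\log(1-x)$.

Let $\lambda:=1-\rho$ and $s:=c_0/\sigma$, with $c_0$ small. The event $\{Z_m(\rho)\ge k\}$ corresponds to $\{\Phi^+(\lambda)\ge\Phi^-(\lambda)\}$. Since $\Phi^-$ is nonincreasing and $\Phi^+$ is nondecreasing, on this event $\Phi(\lambda+2s,\lambda+s)=\Phi(\lambda,\lambda+s)$. By Cauchy–Schwarz,
$$\mathbb P(Z_m(\rho)\ge k)\le\mathbb E\,e^{\frac s2\Phi(\lambda+2s,\lambda+s)-\frac s2\Phi(\lambda,\lambda+s)}\le e^{\frac12[\psi(\lambda+2s)-2\psi(\lambda+s)+\psi(\lambda)]}.$$
On $\{\Phi^-(\lambda)\ge\Phi^+(\lambda)\}$ we have $\Phi(\lambda-s,\lambda-2s)=\Phi(\lambda-s,\lambda)$, and in the same way
$$\mathbb P(Z_m(\rho)\le k)\le e^{-\frac12[\psi(\lambda)-2\psi(\lambda-s)+\psi(\lambda-2s)]}.$$

Now $\psi''(x)=(z(m,1-x)-k)/x^2$. By (2.3), $|z(m,1-x)-z|\le Cw$ for $|x-\lambda|\le2s$, and $s^2w\ge c$. To conclude, take $k=\lceil z+Mw\rceil$ in the first bound, and $k=\lfloor z-Mw\rfloor$ in the second when this is nonnegative. $\square$

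A small displacement of the root usually changes the passage times to the window only by an additive constant. This is a form of the local stationarity of [3].

**Lemma 2.4.** *Let $1\le\ell\le w$ be an integer and let $1\le M\le cm^{1/3}$. The function $\Delta(k):=T_k-T_k^\ell$ is nonincreasing on $[\ell,\infty)\supseteq\Lambda_M$, and*
$$\mathbb P(\Delta\text{ is not constant on }\Lambda_M)\le CM\sqrt{\ell/w}+Ce^{-cM}.$$

*Proof.* The inclusion follows from (2.3). For $\ell\le k<k'$, the geodesics defining $T_{k'}$ and $T_k^\ell$ meet. Exchanging their final parts shows that $\Delta(k')\le\Delta(k)$.

Take $h:=C_0M/\sigma$, with $C_0$ large. By (2.3) and Lemma 2.3, outside an event of probability $Ce^{-cM}$,
$$Z_m^\ell(\rho+h)\le\min\Lambda_M\qquad\text{and}\qquad Z_m(\rho-h)\ge\max\Lambda_M .$$
Subtracting the identities (2.2) for $x=0$ and $x=\ell$, we then obtain
$$B^{\rho+h}(0,(\ell,0))\ge\Delta(Z^\ell_m(\rho+h))\ge\Delta(\min\Lambda_M),$$
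$$B^{\rho-h}(0,(\ell,0))\le\Delta(Z_m(\rho-h))\le\Delta(\max\Lambda_M).$$
If $\Delta$ is not constant on $\Lambda_M$, the two Busemann functions must differ on one of the first $\ell$ edges of row $0$. By Lemma 2.2, this has probability at most $Ch\sqrt\ell\le CM\sqrt{\ell/w}$. $\square$

## 3. Proof of Theorem 1.2

Let $\mathcal H_m^x$ be the set of columns at which rays from $(x,0)$ enter row $m$, and let $\mathcal H_m:=\mathcal H_m^0$. For $0<\alpha<\beta<1$ and $S\subseteq\mathbb Z$, put
$$K_m(\alpha,\beta;S):=\#\bigl(\mathcal H_m\cap S\cap(Z_m(\beta),Z_m(\alpha)]\bigr).$$
We omit $S$ when $S=\mathbb Z$. Both theorems rest on the following description of the rate at which $\gamma^\rho$ changes route.

**Proposition 3.1.** *For each $m$ and $\rho$ there is a measure $\varphi_m(\rho;\cdot)$ on $\mathbb Z$, of total mass $\varphi_m(\rho)\le C\sigma$, with the following properties.*

(i) *If $0<\delta\le c$ and $\rho\le\rho_1<\rho_2\le\rho+\delta/\sigma$, then for every $S$,*
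$$\Bigl|\frac{\mathbb P(Z_m(\rho_1)\in S,\ Z_m(\rho_2)\ne Z_m(\rho_1))}{\rho_2-\rho_1}-\varphi_m(\rho;S)\Bigr|+|\varphi_m(\rho_1;S)-\varphi_m(\rho;S)|\le C\sigma\sqrt\delta .$$

(ii) $\displaystyle\mathbb E\,K_m(\alpha,\beta;S)=\int_\alpha^\beta\varphi_m(\rho;S)\,d\rho$.

(iii) *The limit (1.1) exists in $(0,\infty)$, and there is a measure $\nu$ on $\mathbb R$ of mass $\kappa$ with the following property. If $m\to\infty$ and $\rho=\rho(m)$ converges in $(0,1)$, then the image of $\sigma^{-1}\varphi_m(\rho;\cdot)$ under $k\mapsto(k-z)/w$ converges weakly to $\nu$.*

We deduce the theorem first, and prove the proposition afterwards.

### 3.1. From the rate to a single vertex

Consider vertices $v=(k,m)$ with $k/m$ converging in $(0,\infty)$, and define $\rho$ by $z(m,\rho)=k$. In this subsection $m$ is large, and constants may depend on $\lim k/m$. We shall show that
$$w\,\mathbb P(k\in\mathcal H_m)\to\kappa.\tag{3.1}$$

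The method is to write the probability, by translation invariance, as the mean of a uniformly integrable count. Roy, Saha and Sarkar [18] used this method to obtain exact tails in a drainage network, and similar averaging underlies the bounds in [2]. Here a translation also moves the root, and Lemma 2.4 will compensate for this.

Uniform integrability comes from the following result of Balázs, Basu and Bhattacharjee [2], Section 1.2, which extends Theorem 3.10 of [4].

> Let $u\le u^*$ satisfy $|u^*-u|_1=2n$, with the direction of $u^*-u$ bounded away from the axes. Let $\Sigma,\Sigma^*$ be the antidiagonal segments of length $2q^{1/32}n^{2/3}$ centred at $u,u^*$. For large $n$ and $C\le q<n^{0.01}$, the following holds with probability at least $1-C\exp(-cq^{1/128})$. The geodesics from $\Sigma$ to $\Sigma^*$ have fewer than $q$ distinct restrictions to the strip of points between $n/3$ and $2n/3$ steps beyond $\Sigma$.

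Call a ray *relevant* if it starts in $[0,w]\times\{0\}$ and enters row $m$ at a column in $[k,k+w]$. Let $\mathcal U$ be the set of columns that occur in this way.

**Lemma 3.2.**

(a) *For $1\le M\le cm^{1/3}$, the following holds on an event $\mathcal K_M$ of probability at least $1-Ce^{-cM}$. Every geodesic from $[0,w]\times\{0\}$ to a vertex of a relevant ray above row $3m$ enters each row $m_*\in\{\lfloor m/4\rfloor,\lfloor m/2\rfloor,\lfloor5m/2\rfloor\}$ within $Mw$ of column $z(m_*,\rho)$.*

(b) *For $C\le q\le m^{0.01}$ there is a set $U_q$ of at most $q$ integers, determined by the weights above row $m/4$, such that $\mathbb P(\mathcal U\not\subseteq U_q)\le C\exp(-cq^{1/128})$. Moreover, $\mathbb E(\#\mathcal U)^2\le C$.*

*Proof.* (a) We may assume that $M$ is large. Let $h:=c_1M/\sigma$, with $c_1$ small. Consider the four rays with roots $0$ and $(\lfloor w\rfloor,0)$ and directions $\rho\pm h$. By (2.3) and Lemma 2.3, with probability at least $1-Ce^{-cM}$:

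- the two rays of direction $\rho+h$ enter row $m$ to the left of $k$;
- the two rays of direction $\rho-h$ enter row $m$ to the right of $k+w$;
- all four enter each row $m_*$ within $Mw$ of $z(m_*,\rho)$.

On this event, a relevant ray from $(x,0)$ lies between the rays $\gamma^{\rho\pm h}_{(x,0)}$. Hence it lies between $\gamma_0^{\rho+h}$ and $\gamma_{(\lfloor w\rfloor,0)}^{\rho-h}$, and so does every geodesic in the statement.

(b) Apply the quoted result with $n=k+m$, $u=(\lfloor k/2\rfloor,\lfloor m/2\rfloor)$ and $u^*=u+2v$. The edges entering row $m$ at columns in $[k,k+w]$ lie in the specified strip. Let $U_q$ be the set of these columns that are used by geodesics from $\Sigma$ to $\Sigma^*$, replaced by $\varnothing$ if it has more than $q$ elements. It depends only on the weights above row $m/4$.

On $\mathcal K_M$ with $M=cq^{1/32}$, every relevant ray meets both $\Sigma$ and $\Sigma^*$. This proves the probability bound. The moment bound follows from it and from $\#\mathcal U\le w+1$. $\square$

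*Proof of Theorem 1.2.* Fix an integer $d\ge3$ and put $\ell:=\lfloor w/d\rfloor$. Divide $\{0,\dots,d\ell-1\}$ into $d$ blocks of length $\ell$, and let $[x]$ be the left end of the block containing $x$. Define
$$\zeta:=\sum_{x=0}^{d\ell-1}\mathbf 1\{k+x\in\mathcal H_m^x\},\qquad \zeta':=\sum_{x=0}^{d\ell-1}\mathbf 1\{k+x\in\mathcal H_m^{[x]}\}.$$
Both are at most $\#\mathcal U$. With $S:=[k,k+\ell)\cap\mathbb Z$, translation invariance gives
$$\mathbb E\zeta=d\ell\,\mathbb P(k\in\mathcal H_m),\qquad \mathbb E\zeta'=d\;\mathbb E\,\#(\mathcal H_m\cap S).$$

We first show that $\mathbb E\zeta'\to\kappa$. By Lemma 2.3, the counts $\#(\mathcal H_m\cap S)$ and $K_m(\rho-M/\sigma,\rho+M/\sigma;S)$ agree outside an event of probability $Ce^{-cM}$. By Lemma 3.2(b), their means differ by at most $Ce^{-cM}$. Also, $(z(m,\rho+t/\sigma)-k)/w\to-t$ by (2.3). Proposition 3.1 and bounded convergence therefore give
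$$\mathbb E\,K_m\Bigl(\rho-\frac M\sigma,\rho+\frac M\sigma;S\Bigr)=\int_{-M}^M\frac{\varphi_m(\rho+t/\sigma;S)}{\sigma}\,dt\longrightarrow\int_{-M}^M\nu\bigl([t,t+1/d)\bigr)\,dt .$$
As $M\to\infty$, the last integral tends to $\kappa/d$ by Fubini's theorem. Thus $\mathbb E\zeta'\to\kappa$ for every $d$.

We next compare $\zeta$ with $\zeta'$. Fix $M$ and put $m':=\lfloor m/4\rfloor$. In this paragraph and the next, $T_j^x$ is defined with $m'$ in place of $m$. Call the block with left end $y$ *good* if $T_j^y-T_j^{y+\ell}$ is constant on $\{j:|j-z(m',\rho)|\le Mw\}$. By Lemma 2.4, applied at row $m'$ with $6M$ in place of $M$, a block is bad with probability at most $CMd^{-1/2}+Ce^{-cM}$. This event depends only on the weights below row $m'$, so it is independent of $U_q$.

For $x$ in a good block, $T^y_j-T^x_j$ and $T_j^x-T_j^{y+\ell}$ are nonincreasing in $j$ and have a constant sum on that window. Hence both are constant there. Suppose that $\mathcal K_M$ occurs, and let $v'$ be a vertex above row $3m$ on a relevant ray. The geodesic from $(x,0)$ to $v'$ enters row $m'$ at the maximizer of $T_j^x+T((j,m'),v')$. This maximizer lies in the window, so it is the same for all $x$ in the block. Letting $v'\to\infty$ along the ray, we see that $\mathcal H^x_m\cap[k,k+w]$ is the same for all $x$ in the block.

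Consequently, on $\mathcal K_M\cap\{\mathcal U\subseteq U_q\}$ we can have $\zeta\ne\zeta'$ only if $k+x\in U_q$ for some $x$ in a bad block. By independence,
$$\mathbb P(\zeta\ne\zeta')\le C\exp(-cq^{1/128})+Cq\,\bigl(e^{-cM}+Md^{-1/2}\bigr).$$
Choosing first $q$, then $M$, then $d$ large makes this bound arbitrarily small. Since $|\mathbb E\zeta-\mathbb E\zeta'|\le C\,\mathbb P(\zeta\ne\zeta')^{1/2}$ and $d\ell\sim w$, we obtain (3.1).

Finally, for $(k,m)=(x,y)$ we have
$$\frac1w=\frac{y}{2[xy(\sqrt x+\sqrt y)]^{2/3}}.$$
Reflection in the diagonal gives the corresponding asymptotics for the horizontal edge into $(x,y)$. A highway vertex other than the origin has exactly one incoming highway edge. Adding the two probabilities proves the theorem along sequences with $x/y$ convergent, and the general case follows by passing to subsequences. $\square$

### 3.2. Proof of Proposition 3.1

Fix $m$, $\rho$ and $S$. Let $\delta,\rho_1,\rho_2$ be as in part (i), and put $h:=\rho_2-\rho_1$. The scales and windows are those of $(m,\rho)$. Let $X_M(\rho_i)$ be the maximizer of $T_k-S_k^{\rho_i}$ over $\Lambda_M$, and define
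$$E:=\{Z_m(\rho_1)\in S,\ Z_m(\rho_2)\ne Z_m(\rho_1)\},\qquad E_M:=\{X_M(\rho_1)\in S,\ X_M(\rho_2)\ne X_M(\rho_1)\}.$$
Since we shall divide by $h$, the error made in restricting to a window must be proportional to $h$.

**Lemma 3.3.** $|\mathbb P(E)-\mathbb P(E_M)|\le Ch\sigma e^{-cM}$.

*Proof.* If exactly one of $E_M$ and $E_{2M}$ occurs, then the increments of the two Busemann functions differ somewhere in $\Lambda_{2M}$, and $X_{2M}(\rho_i)\notin\Lambda_M$ for $i=1$ or $i=2$.

The event $\{X_{2M}(\rho_i)\notin\Lambda_M\}$ is determined by $(T_k)$ and the increments of $B^{\rho_i}$ in $\Lambda_{2M}$. It implies $Z_m(\rho_i)\notin\Lambda_M$, so it has probability at most $Ce^{-cM}$ by (2.3) and Lemma 2.3. Lemma 2.2 now gives
$$\mathbb P(E_M\triangle E_{2M})\le Ch\sqrt{Mw}\,e^{-cM}.$$
Sum this over $M,2M,4M,\dots$, and use that $\mathbf 1_{E_M}\to\mathbf 1_E$ almost surely. $\square$

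Write $\Lambda_M=\{a,\dots,b\}$. Under a new measure $\mathbb Q$, let the variables $I_k,A_k$, $a<k\le b$, be i.i.d. $\mathrm{Exp}(1-\rho)$ and independent of $(T_k)$, whose law is unchanged. With $Y_k$ as in (2.4), define on $\Lambda_M$
$$F_k:=T_k-\sum_{a<i\le k}I_i,\qquad X:=\arg\max F_k,\qquad X':=\arg\max(F_k+Y_k),$$
$$\Gamma:=\max(F_k+Y_k)-\max F_k,\qquad \varphi^M(S):=\mathbb E_{\mathbb Q}[\Gamma;\ X\in S,\ X'\ne X].$$
Since $0\le\Gamma\le Y_a$, Doob's inequality gives
$$\mathbb E_{\mathbb Q}\Gamma^2\le CM\sigma^2.\tag{3.2}$$

**Lemma 3.4.** *If $M\delta\le1$, then $|h^{-1}\mathbb P(E_M)-\varphi^M(S)|\le CM\sigma\delta$.*

*Proof.* Realize the increments as in Theorem 2.1(iii), independently of $(T_k)$. Then $X_M(\rho_1)=X$. By (2.5), $X_M(\rho_2)$ maximizes
$$F_k+(Y_k-J_b)^+=\max\{F_k,\ F_k+Y_k-J_b\}.$$
It therefore equals $X'$ if $J_b<\Gamma$, and $X$ if $J_b>\Gamma$. Integrating out $J_b$, we obtain
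$$\mathbb P(E_M)=\mathbb E_{\mathbb Q}\bigl[L\,(1-e^{-h\Gamma});\ X\in S,\ X'\ne X\bigr],$$
where $L$ is the density of the true law of $(I_k,A_k)$ with respect to $\mathbb Q$.

The density of $\mathrm{Exp}(\lambda')$ with respect to $\mathrm{Exp}(\lambda)$ has second moment $1+(\lambda-\lambda')^2/(\lambda(2\lambda'-\lambda))$. Here $L$ is a product of at most $CM\sigma^2$ independent such factors, each with $|\lambda-\lambda'|\le\delta/\sigma$. Hence $\mathbb E_{\mathbb Q}(L-1)^2\le CM\delta^2$. Finally,
$$\bigl|h^{-1}L(1-e^{-h\Gamma})-\Gamma\bigr|\le|L-1|\,\Gamma+h\Gamma^2 .$$
The lemma follows from Cauchy–Schwarz, (3.2) and $h\le\delta/\sigma$. $\square$

The next lemma passes to the limit. Its main point is that $X$ and $X'$ are *equal*, and not merely close, when their limits agree.

**Lemma 3.5.** *Almost surely, the functions $F$ and $F+G_M$ of (1.1) have unique maximizers $x$ and $x'$ on $[-M,M]$. If $m\to\infty$ and $\rho$ converges in $(0,1)$, then for every bounded continuous $f$,*
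$$\sigma^{-1}\mathbb E_{\mathbb Q}\Bigl[\Gamma f\Bigl(\frac{X-z}{w}\Bigr);\,X'\ne X\Bigr]\to\mathbb E\bigl[(\max(F+G_M)-\max F)\,f(x);\ x'\ne x\bigr]=:\int f\,d\nu_M .$$

*Proof.* We claim that almost surely both maximizers are unique and
$$V(y)<V(x)\quad\text{for some }y\in(x,M].\tag{3.3}$$
By Corwin and Hammond [6], the law of the increments of $\mathcal A(t)-t^2$ on a compact interval is absolutely continuous with respect to that of a Brownian motion $W_0$ of variance $2$. In proving the claim we may therefore take $F=W_0-W_1$, with $W_0$ independent of $(W_1,W_2)$.

Each of $F$ and $F+G_M$ is then the sum of $W_0$ and an independent continuous function. Its maxima over two disjoint closed rational intervals are almost surely different, because the increment of $W_0$ across the gap has a continuous law. This gives uniqueness. Also $x<M$, since $F$ is a Brownian motion. Finally, $V=F/2+W_3$, where $W_3:=W_2-(W_0+W_1)/2$ is a Brownian motion independent of $F$. Thus $V(y)-V(x)\le W_3(y)-W_3(x)$, which is negative for some $y\in(x,M]$. The claim follows.

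By Dauvergne, Nica and Virág [10], Theorem 1.1 and its corollary for exponential weights,
$$\sigma^{-1}\Bigl(T_{\lfloor z+wt\rfloor}-\frac m{\rho^2}-\frac{wt}{1-\rho}\Bigr)\Rightarrow\mathcal A(t)-t^2$$
uniformly on compact sets. By Donsker's theorem, the centred partial sums of $(I_k)$ and $(A_k)$ converge on the same scales to the increments of $W_1$ and $W_2$. By Skorohod's theorem, we may assume that all three convergences hold almost surely. The rescaled $F_k$ and $Y_k$ then converge uniformly to $F$ and $G_M$, the former up to an additive constant. Hence
$$\frac{X-z}w\to x,\qquad \frac{X'-z}w\to x',\qquad \frac\Gamma\sigma\to\max(F+G_M)-\max F.$$

If $x\ne x'$, then $X\ne X'$ for large $m$. Suppose that $x=x'$. By (3.3), there are $\varepsilon>0$ and $y\in(x+\varepsilon,M]$ with $V(y)<\min_{|t-x|\le\varepsilon}V(t)$. For large $m$ and $|k-z-wx|\le\varepsilon w$, the maximum in (2.4) is then attained to the right of $z+w(x+\varepsilon)$. So $Y_k$ is exactly constant on this range of $k$. The range contains both $X$ and $X'$, and therefore $X=X'$.

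Thus $\mathbf 1\{X\ne X'\}\to\mathbf 1\{x\ne x'\}$ almost surely, and (3.2) provides uniform integrability. $\square$

*Proof of Proposition 3.1.* Lemmas 3.3 and 3.4 give, uniformly in $S$,
$$|h^{-1}\mathbb P(E)-\varphi^M(S)|\le C\sigma(M\delta+e^{-cM}),\qquad 1\le M\le1/\delta.\tag{3.4}$$
Take $\rho_1=\rho$ and $\delta=h\sigma$. Letting $h\downarrow0$ and then $M\to\infty$ shows that $\varphi_m(\rho;S):=\lim_{h\downarrow0}h^{-1}\mathbb P(E)$ exists, and that
$$\sup_S|\varphi_m(\rho;S)-\varphi^M(S)|\le C\sigma e^{-cM}.\tag{3.5}$$
Hence $\varphi_m(\rho;\cdot)$ is a measure. Its mass is at most $C\sigma$, by (3.2) and (3.5) with $M=1$.

(i) Taking $M=\delta^{-1/2}$ in (3.4) and (3.5) bounds the first term. Letting $\rho_2\downarrow\rho_1$ in that bound handles the second.

(ii) Let $\alpha=\rho_0<\dots<\rho_{2^n}=\beta$ be equally spaced. The sum
$$\sum_i\mathbf 1\{Z_m(\rho_i)\in S,\ Z_m(\rho_{i+1})\ne Z_m(\rho_i)\}$$
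counts the distinct values $Z_m(\rho_i)$ in $S\setminus\{Z_m(\beta)\}$. It increases with $n$, and by (i) its mean tends to the stated integral. It remains to show that every $k\in\mathcal H_m$ with $Z_m(\beta)<k<Z_m(\alpha)$ eventually occurs among the values $Z_m(\rho_i)$.

Suppose that some $k$ does not. Bisection gives partition points $\alpha_n\uparrow\rho_*$ and $\beta_n\downarrow\rho_*$ with $Z_m(\beta_n)<k<Z_m(\alpha_n)$. The monotone sequences $\gamma^{\alpha_n}$ and $\gamma^{\beta_n}$ converge to rays that enter row $m$ strictly to the right and strictly to the left of $k$. Together with a ray entering at $k$, these are three distinct rays lying between $\gamma^{\alpha_n}$ and $\gamma^{\beta_n}$ for every $n$. All three have direction $\rho_*$, contradicting Theorem 1.1(ii).

(iii) By (3.5) and Lemma 3.5, $\|\nu_M-\nu_{M'}\|_{TV}\le Ce^{-cM}$ for $M'\ge M$. So $\nu_M$ converges to a finite measure $\nu$, whose mass is the limit (1.1). The same two facts give the stated weak convergence.

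To see that $\kappa>0$, take $\rho=1/2$. By (2.3) and Lemma 2.3, for a large fixed $M$ and all large $m$,
$$\mathbb E\,K_m(\rho,\rho+M/\sigma)\ge\mathbb P\bigl(Z_m(\rho)\ne Z_m(\rho+M/\sigma)\bigr)\ge\tfrac12 .$$
By (ii) and bounded convergence, the left side tends to $\kappa M$. $\square$

## 4. Proof of Theorem 1.3

Proposition 3.1 gives the mean number of highways in a sector. To obtain concentration, we move the root of some rays slightly, so that rays with well separated directions use disjoint sets of weights.

**Lemma 4.1.** *Uniformly in $m\ge1$ and $0<\alpha<\beta\le\min\{2\alpha,1/2\}$, the count $K:=K_m(\alpha,\beta)$ satisfies*
$$\mathbb EK\le Cm^{1/3},\qquad \mathbb E|K-\mathbb EK|\le Cm^{1/3-1/108}.$$

*Proof.* The first bound follows from Proposition 3.1(ii) and (2.3). For the second, we may assume that $m$ is large.

Put $n:=m^{1/3+1/54}$. Divide $[\alpha,\beta]$ into at most $n+1$ intervals $[\rho_i,\rho_{i+1}]$ of length $\alpha/n$, the last possibly shorter. Let
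$$\chi_i:=\mathbf 1\{Z_m(\rho_i)\ne Z_m(\rho_{i+1})\},\qquad K':=\sum_i\chi_i\le K .$$
Proposition 3.1(i) and (ii), with $\delta=Cm^{-1/54}$, give
$$\mathbb E(K-K')\le Cm^{1/3-1/108}.\tag{4.1}$$

We claim that
$$|\mathrm{Cov}(\chi_i,\chi_j)|\le Cm^{-1/7}\qquad\text{whenever }\rho_j-\rho_{i+1}\ge\alpha m^{-1/18}.\tag{4.2}$$
At most $Cn^2m^{-1/18}$ pairs of intervals are closer than this. So (4.2) implies $\mathrm{Var}(K')^{1/2}\le Cnm^{-1/36}=Cm^{1/3-1/108}$, which together with (4.1) proves the lemma.

To prove (4.2), put $\ell:=\lceil m^{1/3}/\alpha^2\rceil$, so that $\ell/w\le Cm^{-1/3}$. Define $\chi_i'$ like $\chi_i$, but with the root at $(\ell,0)$. If $Z_m(\rho)$ and $Z_m^\ell(\rho)$ both lie in $\Lambda_M$ and $\Delta$ is constant there, then they are equal by (2.2). Lemmas 2.3 and 2.4, applied at $\rho_i$ and $\rho_{i+1}$ with $M=m^{1/42}$, therefore give
$$\mathbb P(\chi_i\ne\chi'_i)\le Cm^{-1/7}.\tag{4.3}$$

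Choose equally spaced $\rho_{i+1}<\rho^-<\rho^0<\rho^+<\rho_j$, and consider the half-plane
$$P:=\{(x,y):x\le sy+\ell/2\},\qquad s:=z(1,\rho^0)\le\ell/4 .$$
Let $\mathcal E$ be the event that $\gamma_0^{\rho^+}\subseteq P$ and $\gamma_{(\ell,0)}^{\rho^-}\subseteq P^c$. It occurs if
$$Z_y(\rho^+)\le sy+\ell/4\qquad\text{and}\qquad Z^\ell_y(\rho^-)>sy+\ell/2\qquad\text{for all }y\ge1.$$
We have $|z(y,\rho^\pm)-sy|\ge cym^{-1/18}\alpha^{-2}$ and $w(y,\rho^\pm)\le Cy^{2/3}\alpha^{-2}$. By Lemma 2.3,
$$\mathbb P(\mathcal E^c)\le C\sum_{y\ge1}\exp\Bigl(-c\,\frac{m^{1/3}+ym^{-1/18}}{y^{2/3}}\Bigr)\le C\sum_{y\ge1}\exp\bigl(-cm^{1/24}y^{1/12}\bigr)\le\frac Cm .\tag{4.4}$$

Fix a deterministic sequence of vertices with direction $\rho_j$ or $\rho_{j+1}$. Eventually these vertices lie to the left of $\gamma_0^{\rho^+}$. On $\mathcal E$, the geodesics from the origin to them lie in $P$, so they coincide with the maximizing paths among paths confined to $P$. By Theorem 2.1(i), $\chi_j$ therefore agrees on $\mathcal E$ with a $\{0,1\}$-valued function of the weights in $P$. In the same way, $\chi_i'$ agrees on $\mathcal E$ with a $\{0,1\}$-valued function of the weights in $P^c$. These two functions are independent, so (4.3) and (4.4) give (4.2). $\square$

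**Corollary 4.1.1.** *For fixed $\alpha,\beta$ as in Lemma 4.1, almost surely*
$$m^{-1/3}K_m(\alpha,\beta)\to\kappa\int_\alpha^\beta\sigma(1,\rho)\,d\rho .$$

*Proof.* The means converge by Proposition 3.1 and bounded convergence. Lemma 4.1 and the Borel–Cantelli lemma give almost sure convergence along $m=\lfloor(1+\varepsilon)^n\rfloor$, for each $\varepsilon>0$. Rays from the origin never meet after separating, so $K_m(\alpha,\beta)$ is nondecreasing in $m$. Letting $\varepsilon\downarrow0$ completes the proof. $\square$

*Proof of Theorem 1.3.* By scaling, we may assume $D\subseteq[0,1]^2$. Let $\gamma^0$ be the nonnegative horizontal axis. Each ray from the origin leaves a bounded decreasing set through exactly one edge. For $0\le\alpha<\beta\le1/2$, let $H(D;\alpha,\beta)+1$ be the number of distinct exit edges of the rays lying weakly between $\gamma^\alpha$ and $\gamma^\beta$.

The quantity $H(D;\alpha,\beta)$ is additive over adjacent sectors and nondecreasing in $D$. Moreover, $H(D)-1$ is the sum of $H(D;0,1/2)$ and its counterpart above $\gamma^{1/2}$. By reflection in the diagonal, it suffices to show that
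$$r^{-1/3}H(rD;0,1/2)\to\kappa\int_0^{1/2}g(\rho)^{1/3}\sigma(1,\rho)\,d\rho,\qquad g(\rho):=\rho^2N_D(\rho),\tag{4.5}$$
almost surely and in $L^1$. Here $g(\rho)$ is the height at which the half-line of direction $\rho$ leaves $D$. Since $D$ is decreasing, $g$ is continuous on $(0,1)$.

An edge of a ray from the origin determines all its earlier edges. Hence, for $\alpha>0$,
$$\begin{aligned}H(rD;\alpha,\beta)&\ge K_m(\alpha,\beta)&&\text{if }(Z_m(\alpha),m)\in rD,\\ H(rD;\alpha,\beta)&\le K_m(\alpha,\beta)&&\text{if }(Z_m(\beta),m)\notin rD.\end{aligned}\tag{4.6}$$

We first treat directions away from the axis. Let $\alpha,\beta$ be as in Lemma 4.1, and take $0<g^-<g(\alpha)$ and $g^+>g(\beta)$. The rays $\gamma^\alpha$ and $\gamma^\beta$ have directions $\alpha$ and $\beta$, so (4.6) shows that almost surely, for all large $r$,
$$K_{\lfloor g^-r\rfloor}(\alpha,\beta)\le H(rD;\alpha,\beta)\le K_{\lceil g^+r\rceil}(\alpha,\beta).$$
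Apply Corollary 4.1.1 and sum over finer and finer partitions of $[\varepsilon,1/2]$. For each $\varepsilon\in(0,1/2)$, this gives
$$r^{-1/3}H(rD;\varepsilon,1/2)\to\kappa\int_\varepsilon^{1/2}g(\rho)^{1/3}\sigma(1,\rho)\,d\rho\qquad\text{almost surely.}\tag{4.7}$$

It remains to bound the contribution near the axis. Let $Q_r:=[0,r]^2$, $\beta_j:=2^{-j}$ and $m_j:=\lceil8r\beta_j^2\rceil$. Let $j_r$ be the largest $j$ with $\beta_j\ge r^{-2/5}$. For $1\le j\le j_r$ we have $z(m_j,\beta_j)\ge2r$ and $m_j\ge r^{1/5}$. By (2.3) and Lemma 2.3, the event
$$\mathcal B_r:=\{Z_{m_j}(\beta_j)\le r\text{ for some }1\le j\le j_r\}$$
has probability at most $C\exp(-cr^{1/15})$.

Outside $\mathcal B_r$, (4.6) gives
$$H(Q_r;\beta_{j+1},\beta_j)\le K^{(j)}:=K_{m_j}(\beta_{j+1},\beta_j).$$
Also, for large $r$, the rays below $\gamma^{\beta_{j_r}}$ leave $Q_r$ through its right side below row $m_{j_r}\le Cr^{1/5}$. In all cases, $H(Q_r)\le2r+2$. Define
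$$\Xi_r:=\sum_{1\le j<j_r}\bigl|K^{(j)}-\mathbb EK^{(j)}\bigr|+m_{j_r}+(2r+2)\mathbf 1_{\mathcal B_r}.$$
By Lemma 4.1, for every $i\ge1$,
$$H(Q_r;0,\beta_i)\le C\,2^{-2i/3}r^{1/3}+\Xi_r,\qquad \mathbb E\,\Xi_r\le Cr^{1/3-1/108}.\tag{4.8}$$

By the Borel–Cantelli lemma, $r^{-1/3}\Xi_r\to0$ almost surely along $r=2^n$. Monotonicity in the domain then gives
$$\limsup_{r\to\infty}r^{-1/3}H(rD;0,\beta_i)\le C\,2^{-2i/3}\qquad\text{almost surely.}$$
Together with (4.7), this proves the almost sure convergence in (4.5). Finally, (4.8) with $i=1$ bounds $r^{-1/3}H(rD;0,1/2)$ by a constant plus a term tending to zero in $L^1$. The convergence therefore holds in $L^1$ as well. $\square$

*Proof of Corollary 1.3.1.* For the quarter disc, $N_D(\rho)=(\rho^4+(1-\rho)^4)^{-1/2}$, which gives (i).

For (ii), take $D=\{(x,y):\sqrt x+\sqrt y\le1\}$, so that $N_D\equiv1$. By the shape theorem of Rost [17], for each $\varepsilon>0$, almost surely
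$$(1-\varepsilon)tD\cap\mathbb Z^2\subseteq\mathcal C_t\subseteq(1+\varepsilon)tD\qquad\text{for all large }t.$$
The count $H$ is monotone on decreasing sets of lattice points, and $\int_0^1(\rho(1-\rho))^{-1/3}d\rho=\Gamma(2/3)^2/\Gamma(4/3)$. The claim now follows from Theorem 1.3. $\square$
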